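# The undetected-error exponent: the slope at capacity and a reduction to the Gilbert–Varshamov problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_u(R)$ be the best undetected-error exponent of a strictly positive discrete memoryless channel when the erasure probability must vanish. We prove a converse that contains the recent bound of Moeini, Dalai and Guillén i Fàbregas as a special case. For every such channel it gives $E_u(R)=C-R+\Theta((C-R)^2)$ near capacity, whereas the earlier bound has the wrong slope there. It also gives $E_u(R)=E_u(0^+)-\Theta(\sqrt R)$ near rate zero, and the exact exponent at all rates in the very noisy limit. We further show that the random-coding exponent is optimal unless an associated Gilbert–Varshamov bound can be beaten. In particular, Forney's exponent is optimal at rate $R$ for all binary symmetric channels if and only if the binary Gilbert–Varshamov bound is tight at $R$.

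## 1. The problem and previous results

Let $W(y|x)>0$ be a channel with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. Logarithms are natural, $W_x=W(\cdot|x)$, and $0<R<C$. Put

$$\kappa=\min_{x,x',y}\frac{W(y|x')}{W(y|x)}\in(0,1),\qquad \lambda=\log\frac1\kappa,$$

$$F_W(Q)=\sum_{x,x'}Q(x)Q(x')D(W_x\|W_{x'}),\qquad F=\max_QF_W(Q).$$

A code has words $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$ and disjoint decoding regions $D_1,\dots,D_M$. All other outputs are erased. Its undetected-error probability is

$$P_e=\max_m\sum_{m'\ne m}W^n(D_{m'}|\mathbf x_m).$$

Consider sequences of codes with lengths $n\to\infty$, with $\liminf\frac1n\log M\ge R$, and with $\min_mW^n(D_m|\mathbf x_m)\to1$. Let $E_u(R)$ be the supremum of $\limsup(-\frac1n\log P_e)$ over these sequences. Define $E_u(Q,R)$ in the same way for constant-composition codes whose types tend to $Q$. Keeping the most frequent type, passing to a subsequence and applying Fano's inequality gives, as in [1, Cor. 1],

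$$E_u(R)=\sup_{Q:\,I(Q,W)\ge R}E_u(Q,R).\tag{1}$$

**Achievability.** Given $Q$, let $q=QW$ be the output distribution. Let $\imath(x,y)=\log\frac{W(y|x)}{q(y)}$, so that $|\imath|\le\lambda$. For $R\le I(Q,W)$ put

$$E_r(Q,R)=I(Q,W)-\max\{\mathbb E_T\,\imath:\ T\text{ has marginals }Q,q,\ I(T)\le R\},\tag{2}$$

where $I(T)$ is the mutual information of $T$. Let $E_r(R)$ be the supremum over $Q$ with $I(Q,W)\ge R$. Then $E_u(R)\ge E_r(R)$. This is Forney's bound [2] in the constant-composition form of Telatar and Gallager [3,4].

**Converses.** Telatar [3] proved $E_u(0^+)=F$. The straight-line argument of Nakiboğlu and Zheng [5] then gives $E_u(R)\le(1-R/C)F$.

The best general converse I know is that of Moeini, Dalai and Guillén i Fàbregas [1, Thm. 1], which uses Somekh-Baruch's genie [6]:

$$E_u(Q,R)\le\overline E(Q,R):=\inf\Big[\sum_zP(z)\operatorname{cav}F_{P_{Y|X,Z=z}}(P_{X|z})+I(X;Z)-R\Big].\tag{3}$$

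Here cav is the upper concave envelope. The infimum is over positive channels $P_{YZ|X}$ with $P_{Y|X}=W$ and $I(X;Z)<R$.

For the binary symmetric channel (BSC), testing the two closest codewords also turns any minimum-distance bound into a converse. The distance bounds of [7] were improved in 2026 [8–11]. For very noisy channels, Viterbi [12] obtained tight bounds under an additional hypothesis on optimal signal sets.

## 2. New results

### The general converse

Let $V$ be a channel from $\mathcal X$ to a finite set $\mathcal Z$, and let $g_z(x,x')$ be real numbers. Call $(V,g)$ **admissible** if, for every $x$ and every distribution $\pi$ on $\mathcal X$,

$$\sum_yW(y|x)\log\sum_{x'}\pi(x')\frac{W(y|x')}{W(y|x)}\ \ge\ \sum_zV(z|x)\log\sum_{x'}\pi(x')e^{-g_z(x,x')}.\tag{4}$$

Write

$$g_{\mathbf z}(\mathbf x,\mathbf x')=\sum_ig_{z_i}(x_i,x_i'),\qquad G_z(\pi)=\sum_{x,x'}\pi(x)\pi(x')g_z(x,x').$$

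Terms of $g_z$ that are antisymmetric in $(x,x')$ do not contribute to $G_z$.

For a distribution $P$ on $\mathcal X\times\mathcal Z$ and $\rho>0$, let $\Delta_g(P,\rho)$ be the best asymptotic minimum $g$-distance at rate $\rho$. Precisely, it is the infimum of the numbers $d$ with the following property.

> $(*)$ There is $\eta>0$ such that the following holds for all large $n$ and all $\mathbf z\in\mathcal Z^n$. If at least $e^{n\rho}$ words have the same joint type with $\mathbf z$, and this type is within $\ell_1$-distance $\eta$ of $P$, then two distinct such words satisfy $g_{\mathbf z}(\mathbf x,\mathbf x')\le nd$.

**Theorem 1.** Let $(V,g)$ be admissible with $I(Q,V)<R$, and let $P(x,z)=Q(x)V(z|x)$. For $0<\rho<R-I(Q,V)$,

$$E_u(Q,R)\le\Delta_g(P,\rho)+\rho+I(Q,V)-R.\tag{5}$$

In particular,

$$E_u(Q,R)\le\sum_zP(z)\operatorname{cav}G_z(P_{X|z})+I(Q,V)-R.\tag{6}$$

Every bound in (3) is a special case of (6).

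### Sharp asymptotics for every channel

**Theorem 2.** For $0<R<C$:

(a) $\displaystyle C-R+\frac{(C-R)^2}{2\lambda^2}\ \le\ E_u(R)\ \le\ C-R+\Big(\frac1\kappa-1\Big)\Big(1-\frac RC\Big)^2.$

(b) $\displaystyle F-\lambda\sqrt{2R}\ \le\ E_u(R)\ \le\ F\big(1-\kappa\sqrt{R/C}\big).$

(c) $\displaystyle (1+\kappa^2)\big(1-\sqrt{R/C}\big)\ \le\ \frac{E_u(R)}C\ \le\ \frac2{\kappa^2}\big(1-\kappa\sqrt{R/C}\big).$

The upper bounds are new, and the lower bounds follow from (2). Thus the slope of $E_u$ is exactly $-1$ at capacity and is $-\infty$ at zero. In the very noisy limit $\kappa\to1$, we have $E_u(R)/C=2(1-\sqrt{R/C})+o(1)$ uniformly in $R$.

No choice of auxiliary channel in (3) can give part (a).

**Proposition 3.** If $Q$ achieves capacity, there is $c_0>0$ such that $\overline E(Q,R)\ge(1+c_0)(C-R)$ for all $0<R<C$.

So for every channel, Theorem 1 is strictly stronger than the fully optimized bound of [1] on an interval of rates below capacity.

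### Reduction to the Gilbert–Varshamov problem

The Gilbert–Varshamov (GV) value of the packing problem above, which is the distance guaranteed by greedy selection, is

$$\Delta_g^{\rm GV}(P,\rho)=\min\{\mathbb E\,g_Z(X,X'):\ (X,Z)\sim P,\ (X',Z)\sim P,\ I(X;X'|Z)\le\rho\}.$$

**Theorem 4.**

(a) If $0<R<I(Q,W)$, there is an admissible pair $(V,g)$ with $\rho_0:=R-I(Q,V)>0$ such that

$$E_r(Q,R)=\Delta_g^{\rm GV}(P,\rho_0)\ \le\ E_u(Q,R)\ \le\ \lim_{\rho\uparrow\rho_0}\Delta_g(P,\rho).$$

(b) If $|\mathcal X|=2$, then $E_r(R)\le E_u(R)\le2E_r(R)$ for all $0<R<C$.

The function $\Delta_g^{\rm GV}(P,\cdot)$ is convex, hence continuous at $\rho_0$. So by (a), a code that beats the random-coding exponent yields a code that beats a GV bound.

For the BSC the packing problem is the classical one. Let $h$ and $d(\cdot\|\cdot)$ be binary entropy and divergence, and put $c(t)=\log2-h(t)$. Let $\delta^*(R)$ be the supremum of the limiting relative minimum distances of sequences of binary codes with limiting rate at least $R$. A diagonal argument shows that $\delta^*$ is left-continuous. The GV bound is $\delta^*(R)\ge r$, where $r<1/2$ solves $c(r)=R$.

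For crossover probability $p<r$, put $\Lambda=\log\frac{1-p}p$. Forney's exponent, which is (2) with uniform $Q$, is $E_F(R)=(r-p)\Lambda$.

**Theorem 5.** For the BSC with crossover probability $p<r$:

(a) For $t\in[r,1/2]$ and $\alpha=1-p/t$,

$$E_u(R)\le\alpha\Lambda\,\delta^*\!\Big(\frac{R-(1-\alpha)c(t)}\alpha\Big).$$

In particular, taking $t=r$,

$$E_F(R)\le E_u(R)\le\frac{\delta^*(R)}r\,E_F(R).$$

(b) This factor is exact: $\displaystyle\sup_{0<p<r}\frac{E_u(R)}{E_F(R)}=\frac{\delta^*(R)}r$.

(c) Let $t\in(p,1/2)$ solve $p\,c(t)/t=R$. Put $\alpha=1-p/t$ and $u=\frac{p(1-t)+\alpha/2}{1-p}$. Then

$$E_u(R)\le C-R+p\,d(t\|p)+(1-p)\,d(u\|p).$$

The two-codeword converse is $(1-2p)\Lambda\,\delta^*(R)$. Part (a) with $t=1/2$ replaces it by $(1-2p)\Lambda\,\delta^*\big(R/(1-2p)\big)$. So it strengthens that converse whichever distance bound is inserted, including those of [7–11].

For $p=0.1$ the bounds are as follows, rounded to three decimals.

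| $R/C$ | 0.1 | 0.25 | 0.5 | 0.75 | 0.9 |
|---|---|---|---|---|---|
| Upper bound plotted in [1] | 0.775 | 0.626 | 0.395 | 0.186 | 0.072 |
| Theorem 5(c) | 0.684 | 0.516 | 0.295 | 0.123 | 0.042 |
| Achievable exponent $E_F$ | 0.583 | 0.415 | 0.234 | 0.103 | 0.038 |

We do not determine $E_u(R)$ unconditionally at a fixed interior rate, nor the best constants in Theorem 2(a,b). By Theorem 5(b), determining $E_u(R)$ for all BSCs would determine $\delta^*(R)$.

## 3. Proof of Theorem 1

Fix a sequence of codes as in the definition of $E_u(Q,R)$. For large $n$ the codewords are distinct, so $2\le M\le|\mathcal X|^n$. Let $J$ be a uniform message. Given $J$, let $\mathbf Y\sim W^n(\cdot|\mathbf x_J)$ and $\mathbf Z\sim V^n(\cdot|\mathbf x_J)$ be independent. Define

$$S_m(\mathbf y)=\sum_{m'\ne m}\frac{W^n(\mathbf y|\mathbf x_{m'})}{W^n(\mathbf y|\mathbf x_m)},\qquad U_m(\mathbf z)=\sum_{m'\ne m}e^{-g_{\mathbf z}(\mathbf x_m,\mathbf x_{m'})}.$$

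The first is Forney's decoding statistic. Both $|\log S_m|$ and $|\log U_m|$ are $O(n)$, uniformly.

**Step 1: from errors to $S$.** Let $A$ be the event $\mathbf Y\in D_J$. The average undetected-error probability equals $\mathbb E[S_J(\mathbf Y)1_A]$. By Jensen's inequality,

$$P_e\ge\Pr(A)\exp\mathbb E[\log S_J(\mathbf Y)\mid A].$$

Since $\Pr(A)\to1$ and $\log S_J=O(n)$,

$$\log P_e\ge\mathbb E\log S_J(\mathbf Y)-o(n).\tag{7}$$

**Step 2: from $S$ to $U$.** We replace one coordinate at a time, as in Lindeberg's method or the tensorization of the less-noisy order [13]. Condition on $J=m$, write $\mathbf x=\mathbf x_m$, and set

$$H_k=\sum_{m'\ne m}\ \prod_{i\le k}e^{-g_{Z_i}(x_i,x_{m',i})}\prod_{i>k}\frac{W(Y_i|x_{m',i})}{W(Y_i|x_i)}.$$

Condition further on all $(Y_i,Z_i)$ with $i\ne k$, and group the terms by the letter $x'=x_{m',k}$. The factors with $i\ne k$ then form a fixed nonzero vector $\pi(x')\ge0$. The variables $Y_k$ and $Z_k$ still have laws $W_{x_k}$ and $V_{x_k}$.

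Inequality (4) is invariant under scaling $\pi$, so it gives $\mathbb E\log H_{k-1}\ge\mathbb E\log H_k$. Since $H_0=S_m$ and $H_n=U_m$,

$$\mathbb E\log S_J(\mathbf Y)\ge\mathbb E\log U_J(\mathbf Z).\tag{8}$$

**Step 3: the list is large.** This step follows [6,1]. Put $I=I(Q,V)$ and fix $0<\epsilon<(R-I-\rho)/2$. Let $\hat P$ be the joint type of $(\mathbf x_J,\mathbf Z)$. Let $\mathcal L$ be the set of codewords having joint type $\hat P$ with $\mathbf Z$. Given $(\mathbf Z,\hat P)$, the word $\mathbf x_J$ is uniform on $\mathcal L$.

A particular value $(\mathbf z,\hat P)$ has probability at most $|\mathcal L|M^{-1}e^{-nH_{\hat P}(Z|X)}$. For each $\hat P$ there are at most $e^{nH_{\hat P}(Z)}$ possible $\mathbf z$. Summing over the polynomially many types gives

$$\Pr\big[|\mathcal L|\le Me^{-n(I(\hat P)+\epsilon/2)}\big]\to0.$$

Also $\hat P\to P$ in probability. Hence $|\mathcal L|\ge e^{n(R-I-\epsilon)}$ with probability $1-o(1)$.

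**Step 4: most list members have many neighbours.** Fix $d>\Delta_g(P,\rho)$ and take $\eta$ from $(*)$. Consider a list of the size just obtained, with $\hat P$ within $\eta$ of $P$. Draw an arc $\mathbf x\to\mathbf x'$ between distinct members when $g_{\mathbf z}(\mathbf x,\mathbf x')\le nd$. By $(*)$, every independent set has fewer than $e^{n\rho}$ vertices.

Let $k=|\mathcal L|e^{-n(\rho+\epsilon)}\ge1$, and suppose $N$ vertices have out-degree at most $k$. They span at most $kN$ edges. By Turán's theorem they contain an independent set of size at least $N/(2k+1)$. Therefore

$$N\le3ke^{n\rho}=3e^{-n\epsilon}|\mathcal L|.$$

So with probability $1-o(1)$ the word $\mathbf x_J$ has out-degree greater than $k$. In that case

$$U_J(\mathbf Z)\ge ke^{-nd}\ge e^{n(R-I-\rho-d-2\epsilon)}.$$

The complementary event contributes $o(n)$ to $\mathbb E\log U_J$. Combining this with (7) and (8), and letting $\epsilon\downarrow0$ and $d\downarrow\Delta_g(P,\rho)$, proves (5).

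**Step 5: Plotkin averaging.** Let $\mathcal B$ be a set of at least $e^{n\rho}$ words with common joint type $\hat P$ with $\mathbf z$. Let $\pi_i$ be the distribution of the $i$th letter of a uniform member of $\mathcal B$. The average of $\pi_i$ over $\{i:z_i=z\}$ is $\hat P_{X|z}$. Hence

$$\frac1{|\mathcal B|^2}\sum_{\mathbf x,\mathbf x'\in\mathcal B}g_{\mathbf z}(\mathbf x,\mathbf x')=\sum_iG_{z_i}(\pi_i)\le n\sum_z\hat P(z)\operatorname{cav}G_z(\hat P_{X|z}).$$

Removing the diagonal changes this average by $O(n/|\mathcal B|)$. The last sum is continuous in $\hat P$. Thus $\Delta_g(P,\rho)\le\sum_zP(z)\operatorname{cav}G_z(P_{X|z})$ for every $\rho>0$. Letting $\rho\downarrow0$ in (5) gives (6).

The next lemma supplies all the admissible pairs that we use.

**Lemma 6.** Let $K(z|x,y)$ and $L(z|x,y,x')$ be channels, with $L(z|x,y,x')>0$ whenever $K(z|x,y)>0$. Given $X=x$, let $(Y,Z)$ have law $W(y|x)K(z|x,y)$, and let $V$ be the resulting channel from $X$ to $Z$. Put

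$$g_z(x,x')=\mathbb E\Big[\log\frac{W(Y|x)K(z|x,Y)}{W(Y|x')L(z|x,Y,x')}\ \Big|\ X=x,Z=z\Big],\tag{9}$$

with arbitrary values when $V(z|x)=0$. Then $(V,g)$ is admissible.

*Proof.* Since $L$ sums to one over $z$,

$$\sum_{x'}\pi(x')\frac{W(y|x')}{W(y|x)}\ge\sum_{z:K(z|x,y)>0}K(z|x,y)\sum_{x'}\pi(x')\frac{W(y|x')L(z|x,y,x')}{W(y|x)K(z|x,y)}.$$

By concavity of the logarithm, the left side of (4) is therefore at least

$$\mathbb E\Big[\log\sum_{x'}\pi(x')\frac{W(Y|x')L(Z|x,Y,x')}{W(Y|x)K(Z|x,Y)}\ \Big|\ X=x\Big].$$

The function $v\mapsto\log\sum_{x'}\pi(x')e^{v(x')}$ is convex. Jensen's inequality, applied conditionally on $Z$, gives (4). ∎

Now let $K$ be positive and take $L(z|x,y,x')=K(z|x',y)$. Then (9) equals $D(P_{Y|xz}\|P_{Y|x'z})$ plus the antisymmetric term $\log\frac{V(z|x)}{V(z|x')}$. So (6) becomes the bound in (3). This completes the proof of Theorem 1. ∎

The genie argument corresponds to this one choice of $L$, and we will use others. We call $L(z|x,y,x')=K(z|x,y)$ the **plain choice**. It gives

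$$g_z(x,x')=\mathbb E\Big[\log\frac{W(Y|x)}{W(Y|x')}\ \Big|\ X=x,Z=z\Big].\tag{10}$$

## 4. Facts about the random-coding exponent

This section contains known material, included for completeness.

Fix $Q$. For $s\in[0,1]$, let $P_s$ maximize $s\,\mathbb E_T\,\imath-I(T)$ over distributions $T$ with marginals $Q,q$. The objective is strictly concave, so $P_s$ is unique and continuous in $s$. It is positive on $\operatorname{supp}Q\times\mathcal Y$, and Lagrange multipliers give

$$P_s(x,y)=Q(x)q(y)W(y|x)^se^{a(x)+b(y)}.\tag{11}$$

Here $P_0(x,y)=Q(x)q(y)$ and $P_1(x,y)=Q(x)W(y|x)$.

For $0<R<I(Q,W)$, choose $s\in(0,1)$ with $I(P_s)=R$. Then $P_s$ attains the maximum in (2). Since $F_W(Q)=\mathbb E_{P_1}\imath-\mathbb E_{P_0}\imath$, we get

$$\begin{aligned}E_r(Q,R)&=\mathbb E_{P_1}\imath-\mathbb E_{P_s}\imath\\&=I(Q,W)-R+D(P_s\|P_1)\\&=F_W(Q)-(\mathbb E_{P_s}\imath-\mathbb E_{P_0}\imath).\end{aligned}\tag{12}$$

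The right side of (2) is convex, hence continuous, on $R>0$.

We now check that $E_u(Q,R)\ge E_r(Q,R)$. Draw $3\lceil e^{nR}\rceil$ words independently and uniformly from a type class whose type tends to $Q$. For outputs $\mathbf y$ of type $q+o(1)$, counting joint types gives

$$\mathbb E\Big(\sum_{m'\ne m}\frac{W^n(\mathbf y|\mathbf X_{m'})}{q^n(\mathbf y)}\Big)^s\le\sum_{m'\ne m}\mathbb E\Big(\frac{W^n(\mathbf y|\mathbf X_{m'})}{q^n(\mathbf y)}\Big)^s\le e^{ns\,\mathbb E_{P_s}\imath+o(n)}.$$

Fix $0<E<E_r(Q,R)$. By Markov's inequality and the law of large numbers, $S_J(\mathbf Y)\le e^{-nE}$ with probability $1-o(1)$. Fix a sequence of codebooks for which this holds.

The regions $D_m=\{S_m\le e^{-nE}\}$ are disjoint and have average undetected-error probability at most $e^{-nE}$. Discard each message whose undetected-error probability, or probability of not being decoded correctly, exceeds three times the average. At least a third of the messages remain, which proves the claim.

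## 5. Proof of Theorem 2

For the upper bounds, by (1) it suffices to fix $Q$ with $I:=I(Q,W)\in[R,C]$. We use the alphabet $\mathcal Z=\mathcal Y\cup\{\mathsf e\}$.

**Upper bound in (a).** Take $1-R/I<\tau<1$. Let $K$ output $\mathsf e$ with probability $\tau$, and $y$ otherwise. Then $I(Q,V)=(1-\tau)I<R$. Put $W_\tau(y|x')=(1-\tau)W(y|x')+\tau q(y)$ and choose

$$L(y|x,y,x')=\frac{(1-\tau)W(y|x')}{W_\tau(y|x')},\qquad L(\mathsf e|x,y,x')=\frac{\tau q(y)}{W_\tau(y|x')}.$$

Let $\phi(x',y)=\log\frac{W_\tau(y|x')}{W(y|x')}$, which is at most $\tau(\kappa^{-1}-1)$. Formula (9) gives

$$g_y(x,x')=\log\frac{W(y|x)}{W(y|x')}+\phi(x',y),$$

$$g_{\mathsf e}(x,x')=D(W_x\|q)+\sum_yW(y|x)\phi(x',y).$$

Thus $G_y(\pi)=\sum_{x'}\pi(x')\phi(x',y)$ is linear. The symbols $y\in\mathcal Y$ contribute to the sum in (6) the amount

$$(1-\tau)\sum_{x,y}Q(x)W(y|x)\phi(x,y)=-(1-\tau)\sum_xQ(x)D\big(W_x\|W_\tau(\cdot|x)\big)\le0.$$

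Also $G_{\mathsf e}(\pi)\le\sum_x\pi(x)D(W_x\|q)+\tau(\kappa^{-1}-1)$, and the right side is affine in $\pi$. Since $P_{X|\mathsf e}=Q$, the symbol $\mathsf e$ contributes at most $\tau I+\tau^2(\kappa^{-1}-1)$. Therefore

$$E_u(Q,R)\le I-R+\tau^2(\kappa^{-1}-1).$$

Let $\tau\downarrow1-R/I$ and use $I\le C$.

**Upper bound in (b).** We use the Doeblin minorization $W(y|x)\ge\kappa q(y)$. For $0<\theta<1$ put

$$V(y|x)=\theta W(y|x)+(1-\theta)\kappa q(y),\qquad V(\mathsf e|x)=(1-\theta)(1-\kappa).$$

Let $K$ output $y$ with probability $V(y|x)/W(y|x)\le1$, and $\mathsf e$ otherwise. Make the plain choice (10).

Each $g_y$ is antisymmetric, so $G_y=0$. Given $X=x$ and $Z=\mathsf e$, the law of $Y$ is $(W_x-\kappa q)/(1-\kappa)$. Hence $g_{\mathsf e}(x,x')$ is $D(W_x\|W_{x'})/(1-\kappa)$ plus an antisymmetric term. So (6) gives

$$E_u(Q,R)\le(1-\theta)F\qquad\text{whenever }I(Q,V)<R.\tag{13}$$

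To bound $I(Q,V)$, put $v=W(y|x)/q(y)-1$ and $\beta=\theta+(1-\theta)\kappa$. Let

$$\psi(v)=(1+v)\log(1+v)-v=v^2\int_0^1\frac{1-\sigma}{1+\sigma v}\,d\sigma.$$

Then $I=\mathbb E_{P_0}\psi(v)$, and

$$I(Q,V)=\mathbb E_{P_0}\big[\beta\psi(\theta v/\beta)\big]=\theta^2\,\mathbb E_{P_0}\Big[v^2\int_0^1\frac{1-\sigma}{\beta+\sigma\theta v}\,d\sigma\Big].$$

Since $0<1+\sigma v\le1/\kappa$,

$$\beta+\sigma\theta v=\theta(1+\sigma v)+(1-\theta)\kappa\ge\kappa^2(1+\sigma v).$$

Thus $I(Q,V)\le\theta^2C/\kappa^2$. Let $\theta\uparrow\kappa\sqrt{R/C}$ in (13).

**Lower bounds in (a) and (b).** By Pinsker's inequality, $|\mathbb E_T\imath-\mathbb E_{T'}\imath|\le\lambda\sqrt{2D(T\|T')}$.

For capacity-achieving $Q$, (12) gives $C-R\le E_r(Q,R)\le\lambda\sqrt{2D(P_s\|P_1)}$. Substituting this bound on $D(P_s\|P_1)$ in the second line of (12) proves (a).

For $Q$ maximizing $F_W$, the third line of (12) and $D(P_s\|P_0)=R$ prove (b) when $R<I(Q,W)$. For larger $R$ the lower bound is trivial, because $F\le\lambda\sqrt{2I(Q,W)}$.

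**Part (c).** For any $Q$, write $I=I(Q,W)$ and $\mu(\sigma)=\log\mathbb E_{P_0}e^{\sigma\imath}$. Then $\mu(0)=\mu(1)=0$, and

$$\int_0^1\sigma\mu''(\sigma)\,d\sigma=I,\qquad\int_0^1\mu''(\sigma)\,d\sigma=F_W(Q).$$

The derivatives $\mu''$ and $\mu'''$ are the second and third central moments of $\imath$ under a tilted law. So $|\mu'''|\le2\lambda\mu''$, and $\mu''$ varies by a factor of at most $\kappa^{-2}$ on $[0,1]$. The first integral then gives $2\kappa^2I\le\mu''\le2I/\kappa^2$.

The second integral now gives $F\le2C/\kappa^2$. The upper bound in (c) follows from (b).

For the lower bound, take $Q$ capacity-achieving and $\sigma=\sqrt{R/C}$. The lower bound on $\mu''$ gives $\mu(\sigma)\le-\kappa^2C\sigma(1-\sigma)$. By the Donsker–Varadhan inequality,

$$\mathbb E_{P_s}\imath\le\frac{R+\mu(\sigma)}\sigma\le\sigma C-\kappa^2C(1-\sigma).$$

Hence $E_r(Q,R)\ge(1+\kappa^2)C(1-\sigma)$. ∎

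## 6. Proof of Theorem 4

**Part (a).** Take $s$ with $I(P_s)=R$. Let $\mathcal X_0=\operatorname{supp}Q$ and $B(x'|y)=P_s(x',y)/q(y)$, which is positive on $\mathcal X_0$. Let $\Pi$ be the polytope of distributions $T$ on $\mathcal X_0\times\mathcal Y$ satisfying

$$\sum_yT(x',y)=\sum_{x,y}T(x,y)B(x'|y)\qquad(x'\in\mathcal X_0).\tag{14}$$

It contains $P_1$, since $P_1$ and $P_s$ have the same marginals. It is the occupation-measure polytope of a Markov decision process, and the following description of its vertices is classical [14].

The equations (14) sum to an identity. Together with normalization, they therefore have rank at most $|\mathcal X_0|$. So a vertex of $\Pi$ has at most $|\mathcal X_0|$ nonzero entries. Since $B>0$, each row has a nonzero entry. Every vertex thus has the form

$$T_z(x,y)=\pi_z(x)\,1\{y=f_z(x)\},\qquad\pi_z>0.$$

Write $P_1=\sum_zP(z)T_z$ as a convex combination of vertices. This defines $(X,Y,Z)$ with $(X,Y)\sim P_1$ and $Y=f_Z(X)$. Let $K$ be the law of $Z$ given $(X,Y)$, extended arbitrarily to $x\notin\mathcal X_0$. The plain choice (10) gives an admissible pair with

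$$g_z(x,x')=\log\frac{W(f_z(x)|x)}{W(f_z(x)|x')}\qquad(x\in\mathcal X_0).$$

Let $X'$ be any random variable with $(X',Z)\sim P$, the law of $(X,Z)$. Then $(X',Y)$ has marginals $Q,q$, and

$$\mathbb E\,g_Z(X,X')=I(Q,W)-\mathbb E\,\imath(X',Y),\tag{15}$$

$$I(X';Y)\le I(X';X,Z)=I(Q,V)+I(X;X'|Z).\tag{16}$$

If $I(X;X'|Z)\le\rho_0$, then (16) gives $I(X';Y)\le R$. By (2) and (15), $\mathbb Eg_Z(X,X')\ge E_r(Q,R)$.

Conversely, given $(X,Y,Z)$, draw $X'$ from $B(\cdot|Y)$. Equation (14) for each $T_z$ says that $(X',Z)\sim P$. Also $(X',Y)\sim P_s$. Equality holds in (16), because $X'$ depends on $(X,Z)$ only through $Y$. Thus $I(X;X'|Z)=\rho_0$ and $\mathbb Eg_Z(X,X')=E_r(Q,R)$. This shows that $\rho_0\ge0$ and $\Delta_g^{\rm GV}(P,\rho_0)=E_r(Q,R)$.

Suppose $\rho_0=0$. Then this $X'$ is independent of $X$ given $Z$, so the vector $B(\cdot|Y)$ is a function of $Z$. By (11) with $s>0$, that vector determines the posterior $P_1(\cdot|Y)$, which is a sufficient statistic for $X$. Hence $R=I(X;Z)\ge I(Q,W)$, a contradiction.

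So $\rho_0>0$. The two inequalities in (a) follow from Section 4 and from (5) with $\rho\uparrow\rho_0$.

**Part (b).** Let $\mathcal X=\{0,1\}$ and $\ell(y)=\log\frac{W(y|1)}{W(y|0)}$. Fix $Q$ with $I(Q,W)\ge R$, and fix $0<R'<R$. Choose $s\in(0,1)$ with $I(P_s)=R'$, and put $V(y|x)=P_s(x,y)/Q(x)$.

By (11), the posterior log-odds of $X=1$ under $P_1$ and under $P_s$ differ by $(1-s)(\ell(y)-\ell_0)$, for a constant $\ell_0$. Both laws have output marginal $q$. So $W(y|1)-V(y|1)$ has the sign of $\ell(y)-\ell_0$, and $W(y|0)-V(y|0)$ has the opposite sign.

Given $X=x$, couple $Y\sim W_x$ and $Z\sim V_x$ maximally. When $Y\ne Z$, we have $W(Y|x)>V(Y|x)$ and $W(Z|x)<V(Z|x)$. Therefore

$$\Gamma:=(2X-1)\big(\ell(Y)-\ell(Z)\big)\ge0.$$

The plain choice gives

$$g_z(x,x')=(x-x')\,\mathbb E[\ell(Y)|x,z]\le(x-x')\ell(z)+\mathbb E[\Gamma|x,z].$$

So $G_z(\pi)$ is at most the linear function $\sum_x\pi(x)\mathbb E[\Gamma|x,z]$. By (6), $E_u(Q,R)\le\mathbb E\Gamma$.

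The variables $Y$ and $Z$ have the same law, and $\imath(x,y)=\imath(0,y)+x\ell(y)$. Hence, by (12),

$$\mathbb E\Gamma=2\,\mathbb E\big[X(\ell(Y)-\ell(Z))\big]=2E_r(Q,R').$$

Let $R'\uparrow R$ and use (1). ∎

## 7. Proof of Theorem 5

For $t\in(p,1/2]$ and $\alpha=1-p/t$, generate $(Y,Z)$ from $X$ as follows.

- With probability $\alpha$, set $Z=\mathsf e$ and $Y=X$.
- Otherwise, let $Y=Z$ be the output of a BSC with crossover probability $t$.

Then $\Pr(Y\ne X\mid X)=(1-\alpha)t=p$. Also $I(Q,V)\le(1-\alpha)c(t)$ for every $Q$.

**Part (a).** The plain choice gives $g_{\mathsf e}(x,x')=\Lambda\,1\{x\ne x'\}$, and $g_y(x,x')=\log\frac{W(y|x)}{W(y|x')}$ for $y\in\{0,1\}$.

If $\mathbf x$ and $\mathbf x'$ have the same joint type with $\mathbf z$, the terms with $z_i\ne\mathsf e$ sum to zero. Then $g_{\mathbf z}(\mathbf x,\mathbf x')$ is $\Lambda$ times the Hamming distance on the positions where $z_i=\mathsf e$.

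In $(*)$, the fraction of these positions is within $\eta$ of $\alpha$. Restrict the words to these positions. Either two restrictions coincide, or they form a binary code of rate at least $\rho/(\alpha+\eta)$. Letting $\eta\downarrow0$ gives

$$\Delta_g(P,\rho)\le\alpha\Lambda\,\delta^*(\rho/\alpha)\qquad(0<\rho<\alpha\log2).$$

Put $\rho_1=R-(1-\alpha)c(t)$. It is positive because $t\ge r$. It is less than $\alpha\log2$ because $R<c(p)\le\alpha c(0)+(1-\alpha)c(t)$, by convexity of $c$. For $\rho<\rho_1$ we have $\rho+I(Q,V)-R<0$. Apply (5) and let $\rho\uparrow\rho_1$.

For $t=r$ we have $\rho_1/\alpha=R$ and $\alpha\Lambda=E_F(R)/r$, which gives the special case.

**Part (b).** Let $2p<\delta<\delta^*(R)$. Take codes with $M=e^{nR+o(n)}$ and minimum distance at least $\delta n$. Use the Hamming balls of radius $(p+\epsilon)n$ as decoding regions, where $2p+2\epsilon<\delta$. They are disjoint, and correct decoding has probability tending to one.

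For $\mathbf y\in D_{m'}$ and $m\ne m'$, the triangle inequality gives

$$W^n(\mathbf y|\mathbf x_m)\le e^{-n\Lambda(\delta-2p-2\epsilon)}\,W^n(\mathbf y|\mathbf x_{m'}).$$

Summing over $\mathbf y$ and $m'$ shows that $E_u(R)\ge(\delta^*(R)-2p)\Lambda-R$. As $p\downarrow0$ we have $\Lambda\to\infty$, so $\liminf E_u(R)/E_F(R)\ge\delta^*(R)/r$. Part (a) gives the reverse bound for every $p$.

**Part (c).** First take any $t<1/2$ with $p\,c(t)/t<R$, and define $\alpha,u$ by the stated formulas. Then $I(Q,V)<R$ for every $Q$.

Let $P^\circ$ be the following law. The input $X$ is uniform, $(Y,Z)$ is generated as above, and $X'$ is drawn from the posterior of $X$ given $Z$, conditionally independently of $(X,Y)$. Then

$$P^\circ(X'\ne Y\mid X,Y)=\begin{cases}t,&Y\ne X,\\u,&Y=X.\end{cases}$$

The number $u$ is a mixture of $t$ and $1/2$, so $u\ge t>p$.

In Lemma 6 choose $L(z|x,y,x')=P^\circ(z|x,y,x')$. By Bayes' rule, $K/L=P^\circ(x'|x,y)/P^\circ(x'|z)$. Write $\bar x=1-x$. Formula (9) gives

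$$g_{\mathsf e}(x,x)=\log(2(1-u)),\qquad g_{\mathsf e}(x,\bar x)=\Lambda+\log(2u),$$

and, for $z\in\{0,1\}$,

$$g_z(z,z)=\log\frac{1-u}{1-t},\quad g_z(z,\bar z)=\Lambda+\log\frac ut,\quad g_z(\bar z,z)=-\Lambda,\quad g_z(\bar z,\bar z)=0.$$

A binary quadratic form $G_z$ is concave on the simplex exactly when $g_z(0,1)+g_z(1,0)\ge g_z(0,0)+g_z(1,1)$. For $z=\mathsf e$ this condition is $u\ge p$. For $z\in\{0,1\}$ it is $u\ge t$. So $\operatorname{cav}G_z=G_z$ for all $z$.

Each term $P(z)G_z(P_{X|z})$ is the perspective of a concave function, evaluated at a linear function of $Q$. The right side of (6) is therefore concave in $Q$. It is also symmetric under exchanging the two inputs, so it is largest at uniform $Q$. There $I(Q,V)=\mathbb E_{P^\circ}\log(2P^\circ(X'|Z))$, and the right side of (6) equals

$$\mathbb E_{P^\circ}\log\frac{2W(Y|X)\,P^\circ(X'|X,Y)}{W(Y|X')}-R=C+p\,d(t\|p)+(1-p)\,d(u\|p)-R.$$

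Finally, let $t$ decrease to the solution of $p\,c(t)/t=R$. ∎

## 8. Proof of Proposition 3

Restrict the input alphabet to $\operatorname{supp}Q$, and fix an auxiliary channel allowed in (3). Let $\pi_Y$, $\pi_Z$ and $\pi_{YZ}$ be the random posterior distributions of $X$ given $Y$, given $Z$, and given both. The definition of $F_W(Q)$ gives

$$\sum_zP(z)F_{P_{Y|X,Z=z}}(P_{X|z})=I(X;Y|Z)+\mathbb E\,D(\pi_Z\|\pi_{YZ}).$$

By the chain rule,

$$I(X;Y|Z)+I(X;Z)=C+\mathbb E\,D(\pi_{YZ}\|\pi_Y).$$

Drop the concave envelope in (3), and apply Pinsker's inequality and the triangle inequality. The objective in (3) is then at least

$$C-R+\tfrac14\,\mathbb E\|\pi_Y-\pi_Z\|_1^2.\tag{17}$$

The vector $\pi_Y$ takes finitely many values, and at least two. Let $\gamma>0$ be their least $\ell_1$-separation, which depends only on $W$ and $Q$. Let $\hat\pi$ be a value nearest to $\pi_Z$, chosen as a function of $Z$. If $\hat\pi\ne\pi_Y$, then $\|\pi_Y-\pi_Z\|_1\ge\gamma/2$. Also $\pi_Y(x)/\hat\pi(x)\le\kappa^{-2}$ for every $x$. Hence

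$$\begin{aligned}C-R&<H(X|Z)-H(X|Y)\le\mathbb E\log\frac{\pi_Y(X)}{\hat\pi(X)}\\&\le2\lambda\Pr(\hat\pi\ne\pi_Y)\le\frac{8\lambda}{\gamma^2}\,\mathbb E\|\pi_Y-\pi_Z\|_1^2.\end{aligned}$$

Substituting in (17) proves the claim with $c_0=\gamma^2/(32\lambda)$. ∎
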